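\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\MM}{\widehat{\mathbb M}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[The Ramanujan--Petersson problem for mock modular forms]
{The Ramanujan--Petersson problem for mock modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mixed and higher depth mock modular forms occur as generating functions in
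geometry and physics, and Deligne's theorem says nothing about their Fourier
coefficients. This paper establishes its counterpart. For forms of integral
weight $k$, polynomial growth and arbitrary depth, whose shadows are forms of
weight $\frac12$ or cusp forms of weight $1$, we show that the $n$th
coefficient equals an explicit sum of Hardy--Ramanujan type up to
$O(n^{(k-1)/2+7/64+\varepsilon})$. We prove that the term $\frac7{64}$ can be
removed if and only if the Ramanujan--Petersson conjecture holds for Maass
forms. In mean square it can be removed unconditionally. As an application, we
obtain a two-term formula for the Euler numbers of moduli spaces of rank $3$
bundles on $\mathbb P^2$, and we determine the growth of the mock cusp form
studied numerically by Chattopadhyaya and Manschot.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

The size of Fourier coefficients is one of the oldest themes in the theory of
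modular forms. A holomorphic modular form of integral weight $k$ on a
congruence subgroup is the sum of an Eisenstein series and a cusp form. The
first summand is determined by the behavior at the cusps, and the coefficients
of the second are $O(n^{(k-1)/2+\eps})$ by work of Deligne and Serre
\cite{De,DS}. In this article we ask what remains of this picture for mock
modular forms. Our first main result gives main terms determined by the cusps,
with an error that exceeds Deligne's only by the Kim--Sarnak exponent. Our
second shows that removing this excess is equivalent to the
Ramanujan--Petersson conjecture for Maass forms.

The basic example is $\mathcal H(\tau):=\sum_{n\geq0}H(n)q^n$, where $H(n)$ is
the Hurwitz class number (throughout $\tau=x+iy\in\HH$, $e(z):=e^{2\pi iz}$ and
$q:=e(\tau)$). Zagier \cite{Za} showed that $\mathcal H$ has a completion
$\wh{\mathcal H}$ of weight $\frac32$ on $\Gamma_0(4)$, whose
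$\bar\tau$-derivative is a non-zero multiple of $y^{-3/2}\overline{\Theta}$,
with $\Theta(\tau):=\sum_{n\in\Z}q^{n^2}$. Multiplying such functions by modular
forms leads to mixed mock modular forms \cite{DMZ}, and iterating the
construction leads to the forms of higher depth of Zagier and Zwegers (see
\cite{BN}). Manschot \cite{Ma} proved that the rank $3$ Vafa--Witten invariants
of $\bP^2$ give rise to a form of weight $3$ and depth $2$.

The growth of the coefficients of these functions was investigated by
Chattopadhyaya and Manschot \cite{CM}. Their experiments suggest the bound
$O(n^{k-1})$ in weight $k$. For a ``mock cusp form'' of weight $3$ they suggest
growth like $n^{3/2}$, where a classical cusp form would have
$O(n^{1+\eps})$. The upper bound derived in \cite{CM} for this example is
$n^{5/2}$. Recently Bringmann and Nazaroglu \cite{BN} expressed the rank $3$
coefficients through sums of class numbers, from which one reads off
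$O(n^{2+\eps})$. In related directions, Beckwith \cite{Be} adapted Hecke's
contour argument to certain mixed mock modular forms, and Walker \cite{Wa}
treated shifted convolutions of class numbers by spectral methods. For products
such as $\mathcal H\Theta$, holomorphic projection gives exact formulas
\cite{Me}, to which Deligne's theorem applies. This relies on the modular factor
being a unary theta function, and we know of no earlier bound of
Ramanujan--Petersson strength for general mixed mock modular forms.

To state our results, we fix the class of functions. For $k\in\frac12\Z$, a
function on $\HH$ is called \emph{modular of weight $k$} if it transforms with
weight $k$ under some $\Gamma(N)$, with the theta multiplier if $k\notin\Z$. Let
$\MM^0_k$ be the space of holomorphic modular forms of weight $k$ and any level.
For $d\geq1$, let $\MM^d_k$ consist of the smooth functions $\wh f$ that are
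modular of weight $k$, bounded at all cusps, and satisfy an equation
\begin{equation}\label{anomaly}
i\,\frac{\partial\wh f}{\partial\bar\tau}
=\sum_\nu(2y)^{\rho_\nu-2}\,\overline{g_\nu}\,\wh f_\nu,
\qquad g_\nu\in\MM^0_{\rho_\nu},\quad \wh f_\nu\in\MM^{d-1}_{k-2+\rho_\nu}.
\end{equation}
Here the sum is finite, and each $g_\nu$ either has weight $\frac12$ or is a
cusp form of weight $1$ or $\frac32$. The forms $g_\nu$ at all stages of this
recursion are the \emph{shadows}. We put
\[
\sigma:=\begin{cases}
\frac12&\text{if no shadow has weight }\frac32,\\[2pt]
\frac14&\text{otherwise.}
\end{cases}
\]
The holomorphic part $f$ of $\wh f$ (see Lemma \ref{lem:ext}) is a mock modular
form of depth at most $d$. After rescaling $\tau$ we may assume that $\wh f$ has
period $1$, and we write $f(\tau)=\sum_{n\geq0}a(n)q^n$.

We show in Section \ref{sec:cusps} that at each reduced fraction $\frac hc$ there
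is an asymptotic expansion
\begin{equation}\label{radial}
f\left(\tfrac hc+it\right)\sim\sum_{j\geq0}b_j\left(\tfrac hc\right)t^{\frac j2-k}
\qquad(t\to0^+).
\end{equation}
For a holomorphic modular form only $b_0$ occurs. Define the exponential sums
\[
B_j(n,c):=\sum_{\substack{h\bmod c\\(h,c)=1}}
b_j\left(\tfrac hc\right)e\left(-\tfrac{nh}c\right).
\]
Fix a smooth function $\psi:\R^+\to[0,1]$ that vanishes on $(0,1]$ and equals
$1$ on $[2,\infty)$. For $s,t>0$ let
\[
V_s(t):=\int_1^2\!\int_\R\psi\left(\frac{y}{t^2|\tau|^2}\right)
(-i\tau)^{-s}e(-\tau)\,dx\,dy .
\]
This is a smooth cutoff: it vanishes for $t\geq1$ and tends to
$(2\pi)^s/\Gamma(s)$ as $t\to0$. Finally, let $\theta\in[0,\frac7{64}]$ be such
that the Satake parameters of every Maass newform of weight $0$ or $1$, at every
prime $p$ not dividing its level, have modulus at most $p^\theta$. By Kim and
Sarnak \cite{KS} one may take $\theta=\frac7{64}$. The Ramanujan--Petersson
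conjecture for Maass forms asserts that one may take $\theta=0$.

\begin{theorem}\label{th:main}
Let $k>0$, let $\wh f\in\MM^d_k$ have period $1$, and define $E(n)$ for
$n\geq1$ by
\[
a(n)=\sum_{0\leq j<k}n^{k-1-\frac j2}\sum_{c\leq\sqrt n}
B_j(n,c)\,V_{k-\frac j2}\left(\frac c{\sqrt n}\right)+E(n).
\]
\begin{enumerate}
\item We have $\sum_{n\leq X}|E(n)|^2\ll X^k$.
\item If $k\in\Z$, then $E(n)\ll n^{\frac k2-\sigma(1-2\theta)+\eps}$. For
$\sigma=\frac12$ this reads
\[
E(n)\ll n^{\frac{k-1}2+\theta+\eps}.
\]
\end{enumerate}
\end{theorem}

The vanishing of the constant terms at the cusps only removes the term $j=0$.
The appropriate analogue of cuspidality is instead Hecke's condition that
$y^{k/2}f(\tau)$ be bounded on $\HH$. If it holds, we call $f$ \emph{strongly
cuspidal}.

\begin{corollary}\label{cor:bounds}
If $k>2$, then $a(n)\ll n^{k-1}$. If $k$ is a positive integer,
$\sigma=\frac12$, and $f$ is strongly cuspidal, then
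$a(n)\ll n^{\frac{k-1}2+\frac7{64}+\eps}$.
\end{corollary}

Although $f$ is holomorphic, the appearance of Maass forms is unavoidable.

\begin{theorem}\label{th:converse}
The following statements are equivalent.
\begin{enumerate}
\item The Ramanujan--Petersson conjecture for Maass forms holds.
\item Every strongly cuspidal $f$ of positive integral weight $k$ with
$\sigma=\frac12$ satisfies $a(n)\ll n^{\frac{k-1}2+\eps}$ for all $\eps>0$.
\item Statement (2) holds for depth at most $1$ and shadows of weight $\frac12$.
\end{enumerate}
\end{theorem}

We now return to $\bP^2$. Let $f_{3,l}/\eta^9$, $l\in\Z/3\Z$, be the generating
functions of the rank $3$ Vafa--Witten invariants \cite{Ma}, and set
\[
\mathcal F(\tau):=\sum_{l\bmod3}f_{3,l}(3\tau)=\sum_{n\geq0}a_3(n)q^n
=\tfrac19-q^3+6q^5+3q^6+30q^8+\cdots.
\]
Then $\frac12a_3(3c_2-1)$ is the Euler number of the moduli space of stable
bundles of rank $3$ with Chern classes $(-1,c_2)$; compare \cite{Ko}. Let
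$\chi_3:=\left(\frac{-3}{\cdot}\right)$ and
\[
\Sigma_s(n):=\sum_{d\mid n}\frac{\chi_3(d)-\chi_3(n/d)}{d^s}.
\]

\begin{theorem}\label{th:rank3}
We have
\[
a_3(n)=n^2\,\Sigma_2(n)-\frac{4\pi}{3\sqrt3\,L(2,\chi_3)}\,n^{\frac32}\,\Sigma_1(n)
+O\left(n^{1+\theta+\eps}\right).
\]
The error term is not $o(n)$.
\end{theorem}

The series $\mathcal E:=\frac19+\sum_{n\geq1}n^2\Sigma_2(n)q^n$ is the Eisenstein
series with the same constant terms as $\mathcal F$. The mock cusp form of
\cite{CM,Ma} is, up to normalization, the vector-valued version of
$\mathcal E-\mathcal F=:\sum s(n)q^n$. It turns out that the observed exponent
$\frac32$ is correct, but the bound $O(n^{3/2})$ is not.

\begin{corollary}\label{cor:CM}
For large $n\not\equiv1\pmod3$ we have
\[
s(n)\asymp n^{\frac32}\prod_{p\mid n}\left(1+\frac{\chi_3(p)}p\right).
\]
In particular $s(n)\ll n^{3/2}\sqrt{\log\log n}$, and this order is attained
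infinitely often.
\end{corollary}

\noindent Three remarks on the scope of these results are in order.
\begin{enumerate}
\item If $G=\sum b(n)q^n$ is a cusp form of weight $k-\frac32$ with $k\in\Z$,
then $G\mathcal H$ is strongly cuspidal. Hence
$\sum_mH(m)b(n-m)\ll n^{\frac{k-1}2+\frac7{64}+\eps}$.
\item The holomorphic anomaly equation predicted for $\bP^2$ in higher rank (see
\cite{Ma}) has the shape (\ref{anomaly}) with $\sigma=\frac12$. Granting this
prediction, part (1) of Theorem \ref{th:main} applies in every rank at least
$2$, and part (2) whenever the rank is also odd.
\item For $\sigma=\frac14$ our pointwise bound improves on Hecke's exponent
$\frac k2$, but it does not reach $\frac{k-1}2$ even if $\theta=0$. For
$k\notin\Z$, where the pointwise conjecture is open already for classical cusp
forms, we only prove the mean square estimate.
\end{enumerate}

Let us describe the proof. As is customary for forms of higher depth
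\cite{BN,Ma}, we replace $\bar\tau$ by an independent variable $w$. The mock
modular form is the value at $w=\infty$, so it is the restriction to horocycles
of an automorphic function on $\HH\times\bP^1(\R)$. We subtract the terms that
grow at the cusps, including those which come from the Eichler integrals.
Keeping such contributions in the main term of the Circle Method goes back to
Bringmann and Mahlburg \cite{BMah} and to Bringmann and Manschot \cite{BMan}.
The remainder is H\"older continuous of exponent $\sigma$ in $w$. The value
$\frac12$ is the threshold in Bernstein's theorem on absolutely convergent
Fourier series \cite[Chapter VI]{Zy}, and his argument decomposes the remainder
into automorphic functions whose $L^2$-norms are essentially summable. These we
estimate with Hecke operators. For the use of Hecke operators in
equidistribution, and for Fourier coefficients as twisted horocycle integrals,
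see \cite{COU} and \cite{Ve}, respectively.

The paper is organized as follows. Section \ref{sec:cusps} determines the
behavior of mock modular forms near the cusps. Section \ref{sec:est} proves
Theorems \ref{th:main} and \ref{th:converse}, and Section \ref{sec:P2} treats
rank $3$ bundles. Unless stated otherwise, implied constants may depend on
$\wh f$, $\psi$, $\eps$ and the order of an expansion.

\section{Mock modular forms near the cusps}\label{sec:cusps}

We first fix some notation. Let $\HH^-$ be the lower half-plane. For $w$ in its
closure we write
\[
v:=-\im(w),\qquad \xi:=-i(\tau-w),\qquad\text{so that}\quad\re(\xi)=y+v.
\]
Powers of $\xi$ are principal values. For a function $g$ on $\HH$ we put
$g^*(w):=\overline{g(\bar w)}$. Let $\widetilde\Gamma$ be the metaplectic cover
of $\SL_2(\Z)$. An element $\gamma$ with lower row $(c,d)$ acts on functions of
two variables by $(F|_k\gamma)(\tau,w):=(c\tau+d)^{-k}F(\gamma\tau,\gamma w)$. If
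$\wh f$ satisfies (\ref{anomaly}), then so does $\wh f|_k\gamma$, with $g_\nu$
and $\wh f_\nu$ replaced by their transforms. Thus $\widetilde\Gamma$ acts on
$\MM^d_k$, with finite orbits. In this section we do not assume that the period
is $1$. The finitely many forms involved have a common integral period, and
$\delta>0$ denotes a small constant depending on it.

Define the invariant height
$\hgt(\tau):=\max_\gamma\im(\gamma\tau)\leq\max(y,y^{-1})$. A holomorphic form
$g$ of weight $\frac12$ satisfies $y^{1/4}|g(\tau)|\ll\hgt(\tau)^{1/4}$. Together
with Hecke's bound for cusp forms, this gives
\begin{equation}\label{shadowbound}
g_\nu^*(w)\ll
\begin{cases}
1+v^{-\frac12}&\text{if }\rho_\nu=\frac12,\\
v^{-\frac{\rho_\nu}2}e^{-\delta v}&\text{if }\rho_\nu\in\{1,\frac32\}.
\end{cases}
\end{equation}
We set
\[
\Omega(\tau,w):=|\xi|^{-\frac32}+\sum_\nu|g_\nu^*(w)|\,|\xi|^{\rho_\nu-2},
\qquad
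\omega(\tau,w):=\frac1v\left(\frac v{|\xi|^2}\right)^{\sigma}.
\]
Replacing $w$ by $w-it$ replaces $\xi$ by $\xi+t$. If $y$ is bounded away from
$0$, then (\ref{shadowbound}) gives
$\Omega(\tau,w-it)\ll|\xi+t|^{-3/2}+t^{-3/4}e^{-\delta t}|\xi|^{-1/2}$. Using also
$|\xi|\geq y+v$, we obtain in this range
\begin{equation}\label{Omega}
\int_0^\infty\Omega(\tau,w-it)\,dt\ll|\xi|^{-\frac12},\qquad\Omega\ll\omega .
\end{equation}

\begin{lemma}\label{lem:ext}
For $\wh f\in\MM^d_k$ there is a unique holomorphic function $F$ on
$\HH\times\HH^-$ with $F(\tau,\bar\tau)=\wh f(\tau)$. It extends continuously to
$w\in\R\cup\{\infty\}$, and it is bounded if $y$ is bounded away from $0$. The
holomorphic part $f(\tau):=F(\tau,\infty)$ is holomorphic and periodic. The
function attached to $\wh f|_k\gamma$ is $F|_k\gamma$.
\end{lemma}

\begin{proof}
A holomorphic function on $\HH\times\HH^-$ that vanishes for $w=\bar\tau$ is
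zero. This gives uniqueness and the last assertion. For $d=0$ take $F=\wh f$.
For $d\geq1$, let $F_\nu$ be attached to $\wh f_\nu$ by induction, and put
\[
I(\tau,w):=\sum_\nu\int_0^\infty(\xi+t)^{\rho_\nu-2}
g_\nu^*(w-it)F_\nu(\tau,w-it)\,dt .
\]
By the estimates above, $I$ is holomorphic, continuous up to $w\in\R$, and
$O(|\xi|^{-1/2})$. Moreover
\begin{equation}\label{ode}
i\,\partial_wI=\sum_\nu\xi^{\rho_\nu-2}g_\nu^*F_\nu .
\end{equation}
Comparing with (\ref{anomaly}), we see that
$f(\tau):=\wh f(\tau)-I(\tau,\bar\tau)$ is holomorphic. It is also periodic and
bounded as $y\to\infty$, so $F:=f+I$ has all the required properties.
\end{proof}

We next expand $F$ for large $y$, uniformly in $w$.

\begin{proposition}\label{prop:exp}
There are unique bounded periodic holomorphic functions $\alpha_j$ on $\HH^-$,
continuous up to $\R$, such that for every $J\geq0$ the function
$R_J:=F-\sum_{0\leq j<J}\alpha_j(w)\xi^{-j/2}$ satisfies
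\begin{equation}\label{RJ}
R_J\ll y^{-\frac J2},\qquad \partial_wR_J\ll y^{2\sigma-\frac J2}\,\omega
\qquad\left(y\geq\tfrac12,\ w\in\HH^-\right).
\end{equation}
If all shadows have weight $\frac12$, then $\alpha_0$, $\alpha_1$ and $\alpha_2$
are constant.
\end{proposition}

\begin{proof}
Uniqueness follows by letting $y\to\infty$ with $w$ fixed. For existence we use
induction on $d$, all sums over $\nu$ being empty if $d=0$. Let $\alpha_{\nu,j}$
and $R_{\nu,J}$ belong to $\wh f_\nu$, and let coefficients with negative index
be zero. Set
\[
\beta_j:=\sum_\nu g_\nu^*\,\alpha_{\nu,\,j-4+2\rho_\nu}.
\]
Shadows of weight $\frac12$ only contribute for $j\geq3$, so
$\beta_j(-i\infty)=0$ for $j\leq2$. Define constants
\begin{equation}\label{constants}
A_0:=f(i\infty),\qquad A_j:=\frac2j\,\beta_{j+2}(-i\infty)\quad(j\geq1),
\end{equation}
and then recursively
\[
\alpha_j(w):=A_j+\int_0^\infty
\left(\beta_j-\frac{j-2}2\,\alpha_{j-2}\right)(w-it)\,dt .
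\]
The function $\beta_j-\frac{j-2}2\alpha_{j-2}$ is periodic and holomorphic, and
it vanishes at $-i\infty$ by (\ref{constants}). By (\ref{shadowbound}) it is
therefore $O(v^{\sigma-1}e^{-\delta v})$. Hence $\alpha_j$ is bounded and
continuous up to $\R$, tends to $A_j$ at $-i\infty$, and satisfies
\begin{equation}\label{alphaode}
i\alpha_j'+\frac{j-2}2\,\alpha_{j-2}=\beta_j,\qquad \alpha_j'\ll v^{\sigma-1}.
\end{equation}
We have $\beta_j=0$ for $j<4\sigma$, and for $j\leq2$ if all shadows have weight
$\frac12$. In these cases $\alpha_j$ is constant.

Now let $J\geq3$. Since $\partial_w\xi=i$, equations (\ref{ode}) and
(\ref{alphaode}) give
\[
i\,\partial_wR_J=\sum_\nu\xi^{\rho_\nu-2}g_\nu^*\,R_{\nu,\,J-4+2\rho_\nu}
-\sum_{j=J}^{J+1}\frac{j-2}2\,\alpha_{j-2}\,\xi^{-\frac j2}.
\]
By induction the right-hand side is $O(y^{(3-J)/2}\Omega)$. Also
$R_J(\tau,-i\infty)=f(\tau)-A_0\ll e^{-\delta y}$. Integrating from $-i\infty$,
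using (\ref{Omega}) and shifting the index, we find for every $J\geq0$ that
\[
R_{J+3}\ll y^{-\frac J2},\qquad\partial_wR_{J+3}\ll y^{-\frac J2}\,\omega .
\]
It remains to bound the three terms $\alpha_j\xi^{-j/2}$, $J\leq j\leq J+2$, by
which $R_J$ and $R_{J+3}$ differ. Each is $O(y^{-J/2})$. If $\alpha_j'\neq0$,
then $\frac j2\geq2\sigma$, and so
\[
\alpha_j'\,\xi^{-\frac j2}\ll v^{\sigma-1}|\xi|^{-2\sigma}y^{2\sigma-\frac j2}
\ll y^{2\sigma-\frac J2}\,\omega .
\]
The derivative of $\xi^{-j/2}$ vanishes for $j=0$. For $j\geq1$ it is
$O(y^{(1-j)/2}|\xi|^{-3/2})$, which is acceptable because $2\sigma\geq\frac12$
and $|\xi|^{-3/2}\ll\omega$.
\end{proof}

We now remove the growing terms at all cusps simultaneously. Let $k>0$, let
$\widetilde\Gamma_\infty$ be the stabilizer of $\infty$, and define
\begin{align*}
\Pi_{\wh f}(\tau,w)&:=\psi(y)\sum_{0\leq j<k}\alpha_j(w)\,\xi^{-\frac j2},\\
\Phi_{\wh f}&:=y^{\frac k2}\Bigg(F-
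\sum_{\gamma\in\widetilde\Gamma_\infty\backslash\widetilde\Gamma}
\Pi_{\wh f|_k\gamma^{-1}}\Big|_k\gamma\Bigg).
\end{align*}
By the uniqueness of the $\alpha_j$, each summand depends only on the coset of
$\gamma$. For given $\tau$ at most one summand is non-zero, because the regions
$\im(\gamma\tau)>1$ are disjoint. By construction,
\begin{equation}\label{equivariance}
\Phi_{\wh f}(\gamma\tau,\gamma w)
=\left(\frac{c\tau+d}{|c\tau+d|}\right)^k\Phi_{\wh f|_k\gamma}(\tau,w)
\qquad(\gamma\in\widetilde\Gamma).
\end{equation}
It is convenient to replace $w$ by the coordinate
\[
z:=\frac{w-\bar\tau}{w-\tau}
\]
on the closed unit disk, and from now on $\Phi(\tau,z)$ denotes $\Phi_{\wh f}$
in this coordinate. The points $w=\bar\tau$ and $w=\infty$ become $z=0$ and
$z=1$. Applying $\gamma$ to $(\tau,w)$ multiplies $z$ by
$(c\tau+d)^2/|c\tau+d|^2$, and
\begin{equation}\label{disk}
1-|z|^2=\frac{4yv}{|\xi|^2},\qquad
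\left|\frac{\partial w}{\partial z}\right|=\frac{|\xi|^2}{2y}.
\end{equation}

\begin{proposition}\label{prop:Phi}
For all $\tau\in\HH$ and $|z|<1$ we have
\[
\Phi(\tau,z)\ll1,\qquad
\partial_z\Phi(\tau,z)\ll\hgt(\tau)^\sigma\,(1-|z|)^{\sigma-1}.
\]
The expansion (\ref{radial}) holds with $b_j(\frac hc)\ll c^{j-k}$. For $y\leq1$
we have $\Phi(\tau,1)=y^{k/2}(f(\tau)-P(\tau))$, where
\[
P(\tau):=\sum_{\frac hc\in\Q}\psi\left(\frac y{|c\tau-h|^2}\right)
\sum_{0\leq j<k}b_j\left(\tfrac hc\right)
\left(-i\left(\tau-\tfrac hc\right)\right)^{\frac j2-k}.
\]
\end{proposition}

\begin{proof}
The orbit of $\wh f$ is finite. By (\ref{equivariance}) it therefore suffices to
prove the two bounds for $\tau$ in the standard fundamental domain. There
$\hgt(\tau)=y$ and
\[
\Phi=y^{\frac k2}\left((1-\psi(y))R_0+\psi(y)R_{\lceil k\rceil}\right).
\]
Thus (\ref{RJ}) gives $\Phi\ll1$, and together with (\ref{disk}) it gives
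\[
\partial_z\Phi\ll\frac{|\xi|^2}y\,y^{2\sigma}\omega
=y^\sigma\left(\frac{yv}{|\xi|^2}\right)^{\sigma-1}
\ll y^\sigma(1-|z|)^{\sigma-1}.
\]

Next let $\gamma$ have lower row $(c,-h)$ with $c>0$, and let $F^\gamma$ and
$\alpha_j^\gamma$ belong to $\wh f|_k\gamma^{-1}$. By Lemma \ref{lem:ext},
\[
f(\tau)=(c\tau-h)^{-k}F^\gamma(\gamma\tau,\gamma\infty).
\]
Put $Z:=-i(\tau-\frac hc)$. Then $c\tau-h=icZ$, and the value of $\xi$ at
$(\gamma\tau,\gamma\infty)$ is $1/(c^2Z)$. Taking the lift of $\gamma$ given by
the principal square root, we obtain (\ref{radial}) from (\ref{RJ}), with
\begin{equation}\label{bj}
b_j\left(\tfrac hc\right)=i^{-k}c^{j-k}\alpha_j^\gamma(\gamma\infty).
\end{equation}
The same computation identifies the summand of $\gamma$ in $\Phi(\tau,1)$ with
the summand of $\frac hc$ in $P$. The trivial coset does not contribute for
$y\leq1$.
\end{proof}

\section{Estimates for $a(n)$}\label{sec:est}

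We begin with a bound for the Fourier coefficients of arbitrary
square-integrable automorphic functions. We then apply it to the Taylor
coefficients of $\Phi$ in $z$.

\subsection{Some bounds for Hecke operators}
For a function $u$ on $\HH$ of period $1$, write
$u[n](y):=\int_0^1u(x+iy)e(-nx)\,dx$. We say that $u$ has \emph{unitary weight}
$\ell\in\Z$ if it transforms with the factor $((c\tau+d)/|c\tau+d|)^\ell$. Norms
and inner products are taken with respect to $y^{-2}dx\,dy$ on the quotient. On
functions of level $N$ and character $\chi$ modulo $N$, the Hecke operators are
given in every unitary weight by
\begin{equation}\label{Tn}
T_nu(\tau):=\frac1{\sqrt n}\sum_{d_1d_2=n}\chi(d_1)\sum_{b\bmod d_2}
u\left(\frac{d_1\tau+b}{d_2}\right).
\end{equation}

\begin{lemma}\label{lem:hecke}
Let $u$ be a bounded measurable function of unitary weight $\ell$ on
$\Gamma_1(N)$. For $n\geq1$ we have
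\begin{equation}\label{hecke1}
\int_1^2\left|u[n]\left(\tfrac yn\right)\right|dy\ll n^{\theta-\frac12+\eps}\|u\|.
\end{equation}
Let $\langle u\rangle$ be the mean value of $u$ if $\ell=0$, and $0$ otherwise.
If every prime factor of $n$ divides $N$, then
\begin{equation}\label{hecke2}
\int_1^2u[0]\left(\tfrac yn\right)dy
=\langle u\rangle+O\left(n^{\theta-\frac12+\eps}\|u\|\right).
\end{equation}
The implied constants depend only on $N$ and $\eps$, and not on $\ell$.
\end{lemma}

\begin{proof}
We may assume that $u$ has a character $\chi$ and that $\langle u\rangle=0$. We
claim that then
\begin{equation}\label{opnorm}
\|T_nu\|\ll n^{\theta+\eps}\|u\|.
\end{equation}
We use the spectral decomposition and the theory of newforms (see
\cite[Sections 4--7]{DFI}, and \cite{Yo} for Eisenstein series). They express
the orthogonal complement of the constants as a direct sum and integral of
spaces that are stable under all $T_n$ and have dimension at most some
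$D=D(N)$. Each is spanned by dilates of a holomorphic, antiholomorphic, Maass or
unitary Eisenstein newform, moved to weight $\ell$ by the Maass operators. The
inverse roots of the Euler factor at $p$ of such a newform have modulus at most
$p^\theta$. For unramified $p$ this holds by \cite{De,DS}, by the definition of
$\theta$, or by inspection, and at ramified $p$ the modulus is at most $1$.

If $(n,N)=1$, then $T_n$ acts on such a space by a scalar of size
$O(n^{\theta+\eps})$. If $p\mid N$, then each eigenvalue of $T_p$ is $0$ or one
of the inverse roots, and trivially $\|T_p\|\leq\sqrt p$. In a suitable
orthonormal basis, $T_p$ is thus the sum of a diagonal matrix of norm at most
$p^\theta$ and a strictly upper triangular matrix of norm at most $2\sqrt p$. A
product containing $D$ factors of the second kind vanishes. Therefore
$\|T_{p^j}\|=\|T_p^j\|\ll(j+1)^Dp^{j\theta}$, and (\ref{opnorm}) follows by
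multiplicativity.

Now (\ref{Tn}) gives $(T_nu)[1](y)=\sqrt n\,u[n](\frac yn)$. If all prime factors
of $n$ divide $N$, it also gives $(T_nu)[0](y)=\sqrt n\,u[0](\frac yn)$. The
integral of $|T_nu|$ over the square $0\leq x\leq1$, $1\leq y\leq2$ is
$O(\|T_nu\|)$ by the Cauchy--Schwarz inequality. Both assertions now follow from
(\ref{opnorm}).
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $n\geq2$. We compute $a(n)$ on the horizontal line of height $\frac yn$ and
average over $1\leq y\leq2$. This gives
\[
a(n)=\int_1^2e^{2\pi y}f[n]\left(\tfrac yn\right)dy .
\]
Insert the decomposition of $f$ from Proposition \ref{prop:Phi}. In the
contribution of $P$, we combine the fractions that are congruent modulo $1$ into
one integral over $\R$, and take $n(\tau-\frac hc)$ as the new variable. The
pair $(\frac hc,j)$ then contributes
\[
b_j\left(\tfrac hc\right)e\left(-\tfrac{nh}c\right)
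n^{k-1-\frac j2}\,V_{k-\frac j2}\left(\frac c{\sqrt n}\right).
\]
So $P$ yields exactly the main term, and
\begin{equation}\label{Ebound}
E(n)\ll n^{\frac k2}\int_1^2\left|\Phi(\cdot,1)[n]\left(\tfrac yn\right)\right|dy .
\end{equation}

To prove (1), let $X\geq2$. By the inequalities of Cauchy--Schwarz and Bessel,
and since $\Phi$ is bounded,
\[
\sum_{X\leq n<2X}|E(n)|^2
\ll X^{k+1}\int_{\frac1{2X}}^{\frac2X}\sum_n\big|\Phi(\cdot,1)[n](y)\big|^2dy\ll X^k .
\]
Summing over dyadic ranges gives the claim.

We turn to (2). Now $k\in\Z$, and $\wh f$ is modular on some $\Gamma_1(N)$. Put
\[
M:=n^{1-2\theta},\qquad r:=1-M^{-1}.
\]
Our first step is to replace $z=1$ by $z=r$. By Proposition \ref{prop:Phi},
\[
\Phi(\tau,1)-\Phi(\tau,r)\ll\hgt(\tau)^{\frac12}M^{-\sigma}.
\]
For $\frac1n\leq y\leq\frac2n$, only fractions with denominator $c\leq y^{-1/2}$
can produce a height greater than $1$. Hence
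\[
\int_0^1\hgt(x+iy)^{\frac12}dx\ll1+\sum_{c\leq y^{-1/2}}c\int_{-1}^1
\frac{\sqrt y}{c\,|x+iy|}\,dx\ll\log n .
\]
The replacement thus changes the integral in (\ref{Ebound}) by
$O(M^{-\sigma}\log n)$.

Next write $\Phi(\tau,z)=\sum_{m\geq0}\Phi_m(\tau)z^m$. By (\ref{equivariance})
and the transformation law of $z$, the function $\Phi_m$ has unitary weight
$k-2m$ on $\Gamma_1(N)$. By Cauchy's estimate it is bounded uniformly in $m$.
For $L\geq1$, we apply Parseval's identity to $\partial_z\Phi$ on the circle
$|z|=1-\frac1{2L}$. Proposition \ref{prop:Phi} then gives
\begin{equation}\label{parseval}
\sum_{L\leq m<2L}|\Phi_m(\tau)|^2\ll\hgt(\tau)^{2\sigma}L^{-2\sigma}.
\end{equation}
All points that occur in (\ref{Ebound}) have height at most $n$. We may
therefore replace $\Phi_m$ by the function $u_m$ which equals $\Phi_m$ where
$\hgt\leq n$ and vanishes elsewhere. It again has unitary weight $k-2m$. As
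$2\sigma\leq1$, the integral of $\hgt^{2\sigma}$ over the part $\hgt\leq n$ of
$\Gamma_1(N)\backslash\HH$ is $O(\log n)$. Integrating (\ref{parseval}), we
obtain
\[
\sum_{L\leq m<2L}\|u_m\|\ll L^{\frac12}
\Bigg(\sum_{L\leq m<2L}\|u_m\|^2\Bigg)^{\frac12}
\ll L^{\frac12-\sigma}\sqrt{\log n}.
\]
Since $r^m\leq e^{-m/M}$, summation over dyadic $L$ yields
\[
\sum_{m\geq0}r^m\|u_m\|\ll M^{\frac12-\sigma}(\log n)^{\frac32}.
\]
Finally we apply (\ref{hecke1}) to each $u_m$, using the uniformity in the
weight. Altogether,
\[
E(n)\ll n^{\frac k2+\eps}\left(M^{-\sigma}+n^{\theta-\frac12}M^{\frac12-\sigma}\right).
\]
By the choice of $M$, both terms in the parentheses equal
$n^{-\sigma(1-2\theta)}$. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{cor:bounds}]
We have $B_j(n,c)\ll c^{j+1-k}$, so the $j$th main term is
$O(n^{k-1-j/2}+n^{k/2}\log n)$. Part (1) of the theorem gives $E(n)\ll n^{k/2}$.
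For $k>2$ all these terms are $O(n^{k-1})$. If $f$ is strongly cuspidal, then
(\ref{radial}) forces $b_j=0$ for $j<k$. Hence $a(n)=E(n)$, and part (2)
applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:converse}}
We have just seen that (1) implies (2), and (2) contains (3). To deduce (1) from
(3), we first show that every Maass newform is detected by a mixed mock modular
form.

Let $U$ be a Maass newform of weight $\ell_0\in\{0,1\}$, level $N$ and character
$\chi$. Write its Laplace eigenvalue as $\frac14+t^2$, where
$t_0:=\re(it)\in[0,\frac12)$, and denote its Hecke eigenvalues by $\lambda(n)$.
For integers $2\kappa\geq\ell_0$ with $2\kappa\equiv\ell_0\pmod2$, let
$U_{2\kappa}$ be its image in unitary weight $2\kappa$ under the raising
operators. Their action on Whittaker functions \cite[Section 4]{DFI} shows that,
after normalization,
\begin{equation}\label{whittaker}
\begin{split}
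U_{2\kappa}[1](y)&=W_{\kappa,it}(4\pi y),\\
U_{2\kappa}[-n](y)&\ll\left|\Gamma\left(\kappa+\tfrac12+it\right)
\Gamma\left(\kappa+\tfrac12-it\right)W_{-\kappa,it}(4\pi ny)\right|
\end{split}
\end{equation}
for $n\geq1$, with an implied constant depending only on $U$.

\begin{lemma}\label{lem:detect}
For all large $k\equiv\ell_0\pmod2$ there is an $\wh f\in\MM^1_k$ of level $N$
and character $\chi$, with shadows of weight $\frac12$, such that all $\alpha_j$
vanish for all $\wh f|_k\gamma$, and $\langle y^{k/2}\wh f,U_k\rangle\neq0$.
\end{lemma}

\begin{proof}
Write $k=2\kappa+2$. Let $G$ be the holomorphic Poincar\'e series formed from
$q$, of weight $2\kappa+\frac12$ on $\Gamma_0(4N)$, with the multiplier of
$\Theta U$. It is a cusp form, and $G\wh{\mathcal H}$ has weight $k$ and
character $\chi$. Let $\wh f$ be the trace of $G\wh{\mathcal H}$ to level $N$.
The function attached to any $\wh f|_k\gamma$ by Lemma \ref{lem:ext} is a sum of
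cusp forms times bounded functions. It decays exponentially in $y$, so all
$\alpha_j$ vanish.

The raising and lowering operators are adjoint up to sign, and
$\partial_{\bar\tau}\wh{\mathcal H}$ is a non-zero multiple of
$y^{-3/2}\overline\Theta$. Hence $\langle y^{k/2}\wh f,U_k\rangle$ is a non-zero
multiple of $\langle y^{\kappa+1/2}G\overline\Theta,U_{2\kappa}\rangle$. Unfolding
$G$ shows that the complex conjugate of this number is $\sum_{l\in\Z}S_l$, where
\[
S_l:=\int_0^\infty y^{\kappa-\frac32}e^{-2\pi(1+l^2)y}\,U_{2\kappa}[1-l^2](y)\,dy .
\]
We have $S_{\pm1}=0$, since $U$ is cuspidal. For the other terms we use
\cite[7.621.11]{GR}:
\[
\int_0^\infty y^{s-1}e^{-\frac y2}W_{\kappa,\mu}(y)\,dy
=\frac{\Gamma(s+\frac12+\mu)\Gamma(s+\frac12-\mu)}{\Gamma(s+1-\kappa)}.
\]
With $s=\kappa-\frac12$ this gives
\[
S_0=(4\pi)^{\frac12-\kappa}\pi^{-\frac12}\,\Gamma(\kappa+it)\Gamma(\kappa-it).
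\]
The representation \cite[9.222]{GR}
\[
W_{-\kappa,it}(y)=\frac{y^{-\kappa}e^{-\frac y2}}{\Gamma(\kappa+\frac12+it)}
\int_0^\infty e^{-s}s^{\kappa-\frac12+it}\left(1+\frac sy\right)^{-\kappa-\frac12+it}ds
\]
and Stirling's formula show that $W_{-\kappa,it}\ll W_{-\kappa,t_0}$, uniformly
for large $\kappa$. For $|l|\geq2$ we combine this with (\ref{whittaker}) and
$1+l^2\geq l^2-1$, and find
\[
\frac{S_l}{S_0}\ll(l^2-1)^{\frac12-\kappa}\,\kappa\,
\frac{\Gamma(\kappa+t_0)\Gamma(\kappa-t_0)}{\Gamma(2\kappa+\frac12)}.
\]
The sum of the right-hand side over $|l|\geq2$ tends to $0$ as
$\kappa\to\infty$. Thus $\sum_lS_l\neq0$ for large $\kappa$.
\end{proof}

Fix $\wh f$ as in the lemma. Then $\Phi=y^{k/2}F$, so $f$ is strongly cuspidal
and $\Phi_0=y^{k/2}\wh f$. In the proof of Proposition \ref{prop:Phi} we may now
use $R_{k+1}$ in place of $R_k$. This removes the factor $\hgt^{1/2}$, and so
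\begin{equation}\label{holder}
\Phi(\tau,1)-\Phi(\tau,r)\ll(1-r)^{\frac12}\qquad(\tau\in\HH,\ 0\leq r<1).
\end{equation}
Let $n\geq2$ be coprime to $N$, and let $Q$ be the power of $2$ with
$n^9\leq Q<2n^9$. For $0\leq r\leq1$ we apply the formula (\ref{Tn}) to the
periodic function $\Phi(\cdot,r)$ and set
\[
\mathcal A(r):=\int_1^2\left(\overline{U_k}\cdot T_n\Phi(\cdot,r)\right)[0]
\left(\tfrac yQ\right)dy .
\]
We estimate $\mathcal A(1)$ in two ways.

On the one hand, assume (3). By (\ref{Tn}), $T_n\Phi(\cdot,1)$ is $y^{k/2}$
times a $q$-series without constant term whose $m$th coefficient is
$O((mn)^\eps m^{(k-1)/2})$. Since $U_k$ is bounded, Parseval's identity gives
\[
\mathcal A(1)\ll(nQ)^\eps .
\]

On the other hand, take $r=1-n^{-2}$. The operator $T_n$ multiplies supremum
norms by $O(n)$, so (\ref{holder}) gives $\mathcal A(1)=\mathcal A(r)+O(1)$. The
function $\overline{U_k}\,T_n\Phi_m$ has unitary weight $-2m$ and is $O(n)$. We
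apply (\ref{hecke2}) to it on $\Gamma_1(2N)$, with $Q$ in place of $n$. Only
$m=0$ has a main term. As $T_n$ is normal, we have
$\langle T_n\Phi_0,U_k\rangle=\lambda(n)\langle\Phi_0,U_k\rangle$. Therefore
\[
\mathcal A(r)=C\lambda(n)+O\Bigg(nQ^{-\frac13}\sum_{m\geq0}r^m\Bigg)
=C\lambda(n)+O(1),
\]
where $C$ is independent of $n$, and non-zero by Lemma \ref{lem:detect}.

It follows that $\lambda(n)\ll n^\eps$ for every $\eps>0$. Letting $n$ run
through the powers of a prime $p\nmid N$, we conclude that the Satake parameters
of $U$ at $p$ have modulus at most $1$. \hfill$\square$

\section{Euler numbers in rank $3$}\label{sec:P2}

We first recall the modular properties of the $f_{3,l}$, which are due to
Manschot \cite{Ma}; see also \cite[Section 1]{BN}. For $\nu\in\{0,1\}$ let
\[
f_{2,\nu}:=3\sum_{n\geq0}H(4n+3\nu)q^{n+\frac{3\nu}4},
\qquad\text{and let}\qquad
\vartheta_m:=\sum_{n\equiv m\bmod6}q^{\frac{n^2}{12}}.
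\]
The completion $\wh f_{2,\nu}$ lies in $\MM^1_{3/2}$, and its shadow is a
non-zero multiple of $\sum_{n\equiv\nu\bmod2}q^{n^2/4}$. The completions
$\wh f_{3,l}$ are bounded as $y\to\infty$ and satisfy
\begin{equation}\label{anomaly3}
i\,\frac{\partial\wh f_{3,l}}{\partial\bar\tau}
=\frac1\pi\left(\frac32\right)^{\frac32}(2y)^{-\frac32}
\sum_{\nu\in\{0,1\}}\overline{\vartheta_{2l+3\nu}}\;\wh f_{2,\nu}.
\end{equation}
They form a vector of weight $3$ for the dual of the Weil representation of the
root lattice of $\mathrm{SU}(3)$. In particular $\wh f_{3,0}$ is modular on
$\Gamma_0(3)$ with character $\chi_3$, and so is its Fricke transform
\begin{equation}\label{fricke}
\wh{\mathcal F}(\tau)=\sum_{l\bmod3}\wh f_{3,l}(3\tau)
=-i\sqrt3\,(3\tau)^{-3}\,\wh f_{3,0}\left(-\frac1{3\tau}\right).
\end{equation}
Thus Theorem \ref{th:main} applies to $\wh{\mathcal F}\in\MM^2_3$ with
$\sigma=\frac12$.

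\subsection*{Proof of Theorem \ref{th:rank3}}
We have to evaluate the main terms with $j\in\{0,1,2\}$. For these $j$, the
$\alpha_j$ are the constants (\ref{constants}). They vanish for
$\wh f_{3,\pm1}$, because neither $f_{3,\pm1}$ nor the theta functions in
(\ref{anomaly3}) have a constant term in this case. The constant term of
$f_{2,0}$ is $-\frac14$, so for $\wh f_{3,0}$ we obtain
\[
A_0=\frac19,\qquad A_1=-\frac1{2\pi}\left(\frac32\right)^{\frac32},\qquad A_2\neq0.
\]
The last statement holds because the shadow of $f_{2,0}$ has a non-zero constant
term.

A fraction $\frac hc$ is $\Gamma_0(3)$-equivalent to $\infty$ if $3\mid c$, and
to $0$ otherwise. We use the first expression in (\ref{fricke}) at $\infty$ and
the second at $0$. With $K_j:=3^{(j-5)/2}A_j$, formula (\ref{bj}) becomes
\[
b_j\left(\tfrac hc\right)=
\begin{cases}
K_j\,\chi_3(c)\,c^{j-3}&\text{if }3\nmid c,\\[2pt]
-\frac i{\sqrt3}K_j\,\chi_3(h)\left(\frac c3\right)^{j-3}&\text{if }3\mid c.
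\end{cases}
\]
We remove the condition $(h,c)=1$ from $B_j(n,c)$ by M\"obius inversion. The sum
$\sum_{h\bmod3d}\chi_3(h)e(-\frac{nh}{3d})$ equals $-i\sqrt3\,d\,\chi_3(\frac nd)$
if $d\mid n$, and vanishes otherwise. Hence
\begin{align*}
B_j(n,c)&=K_j\,c^{j-3}\sum_{\substack{dm=c\\d\mid n}}\mu(m)\chi_3(m)\,\chi_3(d)\,d
&&(3\nmid c),\\
B_j(n,3c)&=-K_j\,c^{j-3}\sum_{\substack{dm=c\\d\mid n}}\mu(m)\chi_3(m)\,
\chi_3\left(\tfrac nd\right)d&&(c\geq1).
\end{align*}
These formulas imply
\begin{equation}\label{dyadic}
\sum_{C\leq c<2C}|B_j(n,c)|\ll C^{j-2}n^\eps\qquad(C\geq1),
\end{equation}
and, for $j\in\{0,1\}$,
\begin{equation}\label{complete}
\sum_{c\geq1}B_j(n,c)=\frac{K_j\,\Sigma_{2-j}(n)}{L(3-j,\chi_3)}.
\end{equation}
By (\ref{dyadic}), the term $j=2$ in Theorem \ref{th:main} is $O(n^{1+\eps})$.

To remove the cutoff from the other two terms, we use
\begin{equation}\label{Vs}
V_s(t)=\frac{(2\pi)^s}{\Gamma(s)}+O\left(\min(1,t^3)\right)
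\qquad\left(s\in\{\tfrac52,3\}\right).
\end{equation}
Indeed, without the factor $\psi$ the inner integral in $V_s$ equals
$(2\pi)^s/\Gamma(s)$ by Laplace inversion. The factor $1-\psi$ is supported
where $|\tau|\gg t^{-1}$, and its $m$th derivative in $x$ is $O(|\tau|^{-m})$.
Two integrations by parts therefore give (\ref{Vs}). By (\ref{dyadic}), the
error in (\ref{Vs}) contributes
$O(n^{2-j/2}\,n^{(j-2)/2+\eps})=O(n^{1+\eps})$. Together with (\ref{complete}),
we have shown that
\[
a_3(n)=\frac{4\pi^3K_0}{L(3,\chi_3)}\,n^2\Sigma_2(n)
+\frac{16\sqrt2\,\pi^2K_1}{3L(2,\chi_3)}\,n^{\frac32}\Sigma_1(n)
+O\left(n^{1+\theta+\eps}\right).
\]
Since $L(3,\chi_3)=4\pi^3\cdot3^{-9/2}$, the constants are the stated ones.

For the last assertion, let $t\to0^+$. The function $\mathcal E(it)$ is a
multiple of $t^{-3}$ up to an exponentially small error. The Dirichlet series of
$n^{3/2}\Sigma_1(n)$ is
\[
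\zeta\left(s-\tfrac32\right)L\left(s-\tfrac12,\chi_3\right)
-L\left(s-\tfrac32,\chi_3\right)\zeta\left(s-\tfrac12\right),
\]
which has no poles other than $s=\frac52$ and $s=\frac32$. By Mellin inversion,
$\sum n^{3/2}\Sigma_1(n)e^{-2\pi nt}$ is a multiple of $t^{-5/2}$ up to
$O(t^{-3/2})$. If the error term in the theorem were $o(n)$, then the expansion
of $\mathcal F(it)$ would contain no term $t^{-2}$. However, the coefficient of
this term is $b_2(0)=K_2\neq0$. \hfill$\square$

\subsection*{Proof of Corollary \ref{cor:CM}}
By Theorem \ref{th:rank3}, $s(n)$ is a positive constant times
$n^{3/2}\Sigma_1(n)$, up to $O(n^{9/8})$. Writing $n=3^mn_0$ with $3\nmid n_0$,
we have
\[
\Sigma_1(n)=\left(1-\frac{\chi_3(n_0)}{3^m}\right)\sum_{d\mid n_0}\frac{\chi_3(d)}d .
\]
For $n\not\equiv1\pmod3$ the first factor lies in $[\frac23,2]$. The second is a
product over $p\mid n_0$ of factors $1+\chi_3(p)p^{-1}+O(p^{-2})$, each at least
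$\frac12$. So $\Sigma_1(n)\asymp\prod_{p\mid n}(1+\chi_3(p)/p)$. By Mertens'
theorem for primes in progressions, this product lies between constant multiples
of $(\log\log n)^{-1/2}$ and $(\log\log n)^{1/2}$. The lower bound shows that the
error term is negligible. The upper bound is attained when $n$ is twice the
product of all primes $p\equiv1\pmod3$ up to a given size. Finally, $s(n)=0$ for
$n\equiv1\pmod3$. \hfill$\square$

\end{document}
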